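\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bG}{\mathbf{G}}
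\newcommand{\hL}{\widehat\Lambda}

\begin{document}
\title[Classification of scars]
{Classification of scars for almost all fibered perturbations of quantized hyperbolic toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer found nonlinear Anosov maps of the torus, permuting a family of co-isotropic subtori, whose quantizations have eigenstates that localize on the invariant subtori. We determine all the limiting quantum measures for almost every such map, in every dimension and codimension. They are exactly the invariant mixtures of the volume measures of the subtori. Moreover, every eigenstate lives over a single periodic cycle of subtori and equidistributes on it, with no exceptional eigenstates and no exceptional values of Planck's constant.
\end{abstract}

\maketitle

\section{Introduction}
Which invariant measures of a chaotic system are semiclassical limits of its eigenstates? By the Quantum Ergodicity Theorem, almost all eigenstates of an ergodic system converge to the volume measure \cite{S,Z,BD}. For negatively curved manifolds it is conjectured that there is no other limit \cite{RS}.

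For quantized maps of the torus other limits do occur. Eigenstates of linear maps can concentrate partially on periodic orbits \cite{FND}, and in higher dimensions completely on co-isotropic subtori \cite{K1}. Kelmer \cite{K2} showed that the second kind of scar survives in an infinite dimensional family of nonlinear perturbations, and later that it can coexist with simple spectrum \cite{K3}.

In the opposite direction, there are restrictions on the entropy of limiting measures \cite{A,AN,R}, on their concentration at periodic orbits \cite{BDB} and, for linear maps, on their support \cite{DJ,Kim}; see \cite{N} for a recent survey. These results leave open what other limits Kelmer's maps have. In this paper we give the complete list, for almost every map in his family.

The setting is that of \cite{K2}. Let $A\in\Sp(2d,\bbZ)$ be quantizable, with no eigenvalue of modulus one. Let $V\subset\bbQ^{2d}$ be a subspace of dimension $1\le d_0\le d$, invariant under $n\mapsto nA$ and isotropic for the symplectic form $\omega$. Put
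\[\Lambda=V\cap\bbZ^{2d},\qquad \Lambda^\bot=\{m\in\bbZ^{2d}\mid\omega(n,m)=0,\ \forall n\in\Lambda\}.\]
Write $e(s)=e^{2\pi is}$ and $e_n(x)=e(n\cdot x)$. The functions $e_n$, $n\in\Lambda$, define a projection of $\bbT^{2d}$ onto the dual group $\hL\cong\bbT^{d_0}$. Its fibers $X_b$, $b\in\hL$, are co-isotropic tori, and $A$ induces a hyperbolic automorphism $B$ of $\hL$. Let $\calC$ be the space of real smooth functions whose Fourier coefficients are supported in $\Lambda^\bot$. For $H\in\calC$, with time one map $\phi_H$, the map $\Phi=A\circ\phi_H$ sends $X_b$ to $X_{Bb}$. Its quantization on $\calH_N=L^2((\bbZ/N\bbZ)^d)$ is
\[\calU_N(\Phi)=\calU_N(A)\,e^{2\pi iN\Op_N(H)}.\]
A \emph{limiting quantum measure} is a weak$^*$ limit of Wigner distributions $\calW_N(\psi)(f)=\langle\Op_N(f)\psi,\psi\rangle$ of eigenstates of $\calU_N(\Phi)$, along some sequence $N\to\infty$. Eigenstates are always normalized.

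The main result of \cite{K2} is that, for small $H$, the volume measure $m_{X_b}$ of a fiber through a fixed point is a limiting quantum measure. For a probability measure $\nu$ on $\hL$ let $\mu_\nu=\int m_{X_b}\,d\nu(b)$, and set
\[\calQ=\{\mu_\nu\mid \nu\text{ is $B$-invariant}\}.\]
If $\nu$ is the uniform measure on a periodic orbit $O$ of $B$ we write $\mu_O$. Throughout, $\epsilon_0>0$ is a small constant depending only on $A$ and $V$.

\begin{thm}\label{tEX}
Let $H\in\calC$, and assume that $\norm{H}_{C^5}<\epsilon_0$ or that $d_0=d$. Then every measure in $\calQ$ is a limiting quantum measure.
\end{thm}

This is a short extension of Kelmer's argument. Our main result is the converse. Consider the real Fourier basis $v_n(x)=\cos(2\pi n\cdot x)+\sin(2\pi n\cdot x)$. Fix weights $\alpha_n>0$ that decay faster than any power of $|n|$, with $\alpha_n\gg_\delta\exp(-|n|^\delta)$ for every $\delta>0$. An example is $\alpha_n=c\exp(-\log^2(2+|n|))$. Fix any $H_0\in\calC$ and let
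\begin{equation}\label{eRAND}
H=H_0+\sum_{n\in\Lambda^\bot}\alpha_n\xi_nv_n,
\end{equation}
where the $\xi_n$ are independent and uniform in $[-1,1]$. Note that $H$ is smooth and does not depend on $N$. For a periodic orbit $O$ put $\calH_{N,O}=\bigoplus_{b\in O}\calH_{N,b}$, where
\[\calH_{N,b}=\{\psi\in\calH_N\mid\Op_N(e_n)\psi=e_n(b)\psi,\ \forall n\in\Lambda\}.\]

\begin{thm}\label{tMAIN}
For almost every $H$ in \eqref{eRAND} with $\norm{H}_{C^5}<\epsilon_0$ the following hold.
\begin{enumerate}
\item For every $N$, each eigenstate $\psi$ of $\calU_N(\Phi)$ lies in $\calH_{N,O}$ for a single periodic orbit $O=O(\psi)$.
\item For every $f\in C^\infty(\bbT^{2d})$,
\[\lim_{N\to\infty}\ \max_\psi\Big|\calW_N(\psi)(f)-\int f\,d\mu_{O(\psi)}\Big|=0,\]
where the maximum is over all eigenstates of $\calU_N(\Phi)$.
\item The set of limiting quantum measures is exactly $\calQ$.
\end{enumerate}
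\end{thm}

When $O$ is a fixed point, (2) removes the exceptional set of eigenstates from \cite[Theorem 2]{K2}. In the Lagrangian case we need no smallness, and the genericity condition is explicit.

\begin{thm}\label{tLAG}
Let $d_0=d$ and $H\in\calC$. Assume that $\int H\,d\mu_O-\int H\,d\mu_{O'}$ is irrational for any two distinct periodic orbits $O,O'$. Then the conclusions of Theorem \ref{tMAIN} hold.
\end{thm}

\begin{rem}
The condition of Theorem \ref{tLAG} excludes only countably many hyperplanes in $\calC$. Some condition on $H$ is needed in both theorems. Indeed, take $H=0$ and $A$ block diagonal, preserving two transversal rational Lagrangians $V,V'$. Theorem \ref{tEX}, applied to $V'$, gives a limit which is singular but projects to the Haar measure of $\hL$, and hence is not in $\calQ$. We make no claim about large $H$ when $d_0<d$.
\end{rem}

The proof of Theorem \ref{tMAIN} has two parts. Frequencies outside $\Lambda^\bot$ are handled by an algebraic lemma on the orbits of $B$ modulo $N$. For $f\in\calC$ we bound the mean square norm of $(\calU_N(\Phi)e^{z\Op_N(f)})^t$, where $t$ is an arbitrarily large multiple of $\log N$. The maximum principle in $z$ then gives information on each individual eigenstate. The bound comes from averaging over $H$, which removes the interference between almost all pairs of classical trajectories.

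Some of these ideas come from other contexts. The decomposition into words, and the estimate for a single word, are a version of the hyperbolic dispersion estimate of \cite{A,AN}. Random perturbations were used to decorrelate the phases of trajectories by Ingremeau and Vogel \cite{IV}, in a study of propagated Lagrangian states. Our use of the maximum principle is the complex interpolation behind the trace inequalities of \cite{SBT}.

\section{Background: Quantum maps along the fibers}
\subsection{Classical dynamics}
Put $g=d-d_0$. Since $\Lambda$ is primitive and $\omega$ is unimodular, the map $m\mapsto\bar m=\omega(\cdot,m)$ sends $\bbZ^{2d}$ onto $\mathrm{Hom}(\Lambda,\bbZ)\cong\bbZ^{d_0}$, with kernel $\Lambda^\bot$. Also $\Lambda^\bot=\Lambda\oplus\Gamma$, where $\Gamma\cong\bbZ^{2g}$ has a symplectic basis. We regard the elements of $\calC$ as functions on
\[Y=\widehat{\Lambda^\bot}=\hL\times\bbT^{2g}.\]
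On $Y$ the matrix $A$ acts by $(b,x)\mapsto(Bb,A_0x+A_1b)$, with $A_0\in\Sp(2g,\bbZ)$ hyperbolic. The flow of $H\in\calC$ descends to a flow $\phi^\tau$ on $Y$, which fixes $b$ and acts on $x$ as the Hamiltonian flow of $H(b,\cdot)$. We denote its vector field by $\mathsf X$. Hamiltonian flows are oriented so that Egorov's theorem holds for $e^{2\pi iN\Op_N(H)}$.

Given $b_0\in\hL$, put $b_s=B^sb_0$. From the fiber over $b_s$ to the next one, $\Phi$ is given by
\[F_s(x)=A_0\phi^1_s(x)+c_s,\]
where $\phi_s^\tau$ is the flow of $H(b_s,\cdot)$ and $c_s\in\bbR^{2g}$ is a lift of $A_1b_s$. The same formula defines $F_s$ on $\bbR^{2g}$. We write $S_uf=\sum_{0\le s<u}f\circ\Phi^s$.

\subsection{Quantum dynamics}
We use the quantization of \cite{K2}. The unitary operators $T_n=\Op_N(e_n)$ act irreducibly, depend only on $n$ modulo $2N$, and satisfy
\begin{equation}\label{eT}
T_mT_n=e\Big(\frac{\omega(m,n)}{2N}\Big)T_{m+n},\qquad \calU_N(A)^*T_n\,\calU_N(A)=T_{nA}.
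\end{equation}
Moreover $T_{Nn}=\pm I$, with the plus sign if $N$ is even. It follows that
\begin{equation}\label{eSHIFT}
T_m\calH_{N,b}=\calH_{N,b+\bar m/N},\qquad \calU_N(\Phi)\calH_{N,b}=\calH_{N,Bb}.
\end{equation}
Hence $\calH_N=\bigoplus_{b\in\Sigma_N}\calH_{N,b}$, where $\Sigma_N$ is a $B$-invariant coset of the $N$-torsion subgroup of $\hL$, and each summand has dimension $N^g$. The set $\Sigma_N$ consists of $2N$-torsion points, and for even $N$ it is the $N$-torsion subgroup.

\subsection{Coherent states}
Let $g\ge1$. Denote by $\Op^w$ the Weyl quantization on $L^2(\bbR^g)$ with $\hbar=1/(2\pi N)$, by $\tau_x$ the phase space translations, and by $\varphi_x=\tau_x\varphi_0$ the normalized Gaussian coherent states. By \eqref{eT}, the operators $T_m$, $m\in\Gamma$, identify $\calH_{N,b}$, $b\in\Sigma_N$, with one of the standard state spaces of $\bbT^{2g}$. Periodization (see \cite{BD}) therefore gives a continuous map $\Pi:\mathcal S(\bbR^g)\to\calH_{N,b}$ such that
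\begin{gather}
\Op_N(f)\,\Pi=\Pi\,\Op^w(f(b,\cdot)),\qquad f\in\calC,\label{eP1}\\
\langle\Pi u,\Pi u'\rangle=\sum_{k\in\bbZ^{2g}}\varepsilon_k\langle u,\tau_ku'\rangle,\qquad|\varepsilon_k|=1,\label{eP2}\\
N^g\int_{\bbT^{2g}}\langle\,\cdot\,,\Pi\tau_xu\rangle\,\Pi\tau_xu\,dx=\norm{u}^2I.\label{eP3}
\end{gather}
Fix such a map $\Pi_0$ for $b_0$. Let $\mathsf M_s$ be a metaplectic quantization of the affine map $x\mapsto A_0x+c_s$, and define $\Pi_{s+1}=\calU_N(A)\Pi_s\mathsf M_s^{-1}$. Conjugation by $\mathsf M_s$ sends $\tau_x$ to a unimodular multiple of $\tau_{A_0x}$. Together with the exact Egorov identities, this shows that $\Pi_s$ satisfies \eqref{eP1}--\eqref{eP3} over $b_s$. The maps $\Pi_s$ do not depend on $H$.

\section{Dynamics in the base and in the fibers}
\subsection{Orbits in the base}
We first show that an orbit of $B$ is almost disjoint from its small translates.

\begin{lem}\label{lORB}
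Let $B\in\GL(d_0,\bbZ)$ be hyperbolic and let $0\ne m\in\bbZ^{d_0}$. Then $|O\cap(O-m)|/|O|\to0$ as $N\to\infty$, uniformly over the orbits $O$ of $B$ in $(\bbZ/N\bbZ)^{d_0}$.
\end{lem}
\begin{proof}
Suppose that the ratio is at least $\delta>0$ along a sequence $N\to\infty$. For $Q$ uniform in $O$, the random set $\{j\ge0\mid Q+B^jm\in O\}$ contains each $j$ with probability at least $\delta$. A weak limit of the laws of these sets gives mass at least $\delta$ to the infinite sets, so its support contains an infinite set $S$.

Let $\bG$ be the Zariski closure of $\{B^j\}$, which is cut out by polynomials with integer coefficients. Consider the equations
\[h_jQ=Q+B^jm,\qquad h_j\in\bG\qquad(j\in S),\]
in the unknowns $Q,h_j$. Each finite subsystem is solvable modulo arbitrarily large $N$, so the ideal of the system contains no nonzero integer. Hence the system has a solution in a countable field of characteristic zero, and therefore in $\bbC$. Fix such a $Q\in\bbC^{d_0}$.

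Let $\bG^0$ be the identity component of $\bG$, let $a$ be its index, and put $D=B^a$. Any infinite set of positive powers of $D$ is Zariski dense in $\bG^0$. Indeed, for a polynomial $p$ the sequence $p(D^k)$ is a linear recurrence. If it has infinitely many zeros, it vanishes on an infinite arithmetic progression by the Skolem--Mahler--Lech theorem \cite{L}, and the corresponding powers are dense in the connected group $\bG^0$. Choose a class $j_0$ modulo $a$ that meets $S$ infinitely often, and put $m'=B^{j_0}m$. We get $Q+\bG^0m'\subset\overline{\bG Q}$.

Let $Z=\overline{\bG^0Q}$. The closure of $Z+\bG^0m'$ is an irreducible subset of $\overline{\bG Q}$, and $\dim\overline{\bG Q}=\dim Z$. So this closure equals $Z+hm'$ for every $h\in\bG^0$, and $Z$ is invariant under translation by all the vectors $D^k(D-I)m'\neq0$. The translations preserving $Z$ form an algebraic subgroup, that is, a linear subspace. This subspace thus contains a minimal nonzero $D$-invariant subspace $W$ defined over $\bbQ$, and
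\[W\subset T_QZ=\mathfrak gQ,\qquad \mathfrak g=\mathrm{Lie}(\bG).\]

By minimality $D|_W$ has distinct eigenvalues $\lambda_1,\dots,\lambda_e$. Its determinant is $\pm1$, so $e\ge2$ by hyperbolicity. Let $\mathsf n$ be the logarithm of the unipotent part of $D$; it vanishes on $W$. An element $\Xi\in\mathfrak g$ acts on the generalized eigenspace of $\lambda_i$ as $x_i+y\mathsf n$, with $y$ independent of $i$, and $\sum_{i\le e}x_i=\mathrm{tr}\,\Xi|_W=0$. Let $Q_i$ be the component of $Q$ in this eigenspace, and let $I=\{i\le e\mid\mathsf nQ_i\ne0\}$. If $\Xi Q\in W$, then $(x_i+y\mathsf n)\mathsf nQ_i=0$, so $x_i=0$ for $i\in I$. Therefore
\[\Xi Q=y\sum_{i\in I}\mathsf nQ_i+\sum_{i\le e,\,i\notin I}x_iQ_i,\qquad\sum_{i\le e,\,i\notin I}x_i=0.\]
Such vectors span a space of dimension at most $1$ if $|I|=e$, and at most $e-1$ otherwise. This contradicts $W\subset\mathfrak gQ$.
\end{proof}

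\subsection{Hyperbolicity in the fibers}
For the rest of this section $g\ge1$ and $\norm H_{C^5}\le2\epsilon_0$. All estimates are uniform in $b_0$.

Let $\bbR^{2g}=E^+\oplus E^-$ be the splitting into the unstable and stable spaces of $A_0$. Choose norms for which $A_0^{-1}|_{E^+}$ and $A_0|_{E^-}$ are contractions, and put $|v|=\max(|v^+|,|v^-|)$. We use the induced distance on $\bbT^{2g}$, and on $Y$ its maximum with a flat distance on $\hL$. Fix $\vartheta<1$ larger than both contraction factors.

\begin{lem}\label{lHYP}
Let $v_0,\dots,v_u$, $u\geq 1$, be the differences between two sequences in $\bbR^{2g}$ that follow the same consecutive maps $F_s$, with errors at most $\zeta$ at each step. Then
\begin{equation}\label{eH1}
|v_s|\le\vartheta^{\min(s,u-s)}\max(|v_0|,|v_u|)+O(\zeta).
\end{equation}
If $\zeta=0$, then each of the numbers $|v_s^\pm|$, other than $|v_0^-|$ and $|v_u^+|$, is at most $\vartheta\max(|v_0^-|,|v_u^+|)$. In particular, in this case
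\begin{equation}\label{eH2}
|v_u-v_0|\ge(1-\vartheta)|v_0|.
\end{equation}
\end{lem}
\begin{proof}
The map $F_s-A_0$ has Lipschitz constant $O(\epsilon_0)$, so
\[\max(|v_s^+|,|v_{s+1}^-|)\le\vartheta\max(|v_s^-|,|v_{s+1}^+|)+O(\zeta).\]
For $\zeta=0$ this shows that the largest component is $|v_0^-|$ or $|v_u^+|$, and that the others are smaller by a factor $\vartheta$. In general it gives $|v_s|\le\vartheta\max(|v_{s-1}|,|v_s|,|v_{s+1}|)+O(\zeta)$ for $0<s<u$, and \eqref{eH1} follows by iteration.
\end{proof}

\subsection{Exponential moments}
We use the following result on the norm $\norm\cdot_{1,1}$ of Gou\"ezel and Liverani \cite{GL}, associated with a transitive Anosov map, here $A_0$; see \cite[Sections 2--3]{DFGV} and \cite[Lemma 3.2]{GL}. For smooth functions we have $|\int p|\ll\norm p_{1,1}\ll\norm p_{C^3}$ and $\norm{fp}_{1,1}\ll\norm f_{C^3}\norm p_{1,1}$. Furthermore, there is $\lambda>0$ such that the transfer operators $\mathcal L_s$ of any sequence of maps in a small $C^4$ neighborhood of $A_0$ satisfy
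\begin{equation}\label{eMIX}
\norm{\mathcal L_u\cdots\mathcal L_1p}_{1,1}\ll e^{-\lambda u}\norm p_{1,1}\qquad\text{if }\textstyle\int p=0.
\end{equation}

\begin{lem}\label{lEXP}
Let $f\in\calC$ have mean zero on every fiber. For all sufficiently small real $\beta$, and all $u$ and $b_0$,
\[\int_{\bbT^{2g}}e^{\beta S_uf(b_0,x)}dx\le e^{C_f\beta^2u}.\]
\end{lem}
\begin{proof}
Move the origins of the fibers along an orbit of the maps $x\mapsto A_0x+c_s$. The $F_s$ then become $C^4$ close to $A_0$. They preserve volume, so $\mathcal L_sp=p\circ F_s^{-1}$. Put $f_s=f(b_s,\cdot)$, $p_0=1$ and $p_{s+1}=\mathcal L_s(e^{\beta f_s}p_s)$. Write $p_s=I_s+\tilde p_s$ with $I_s=\int p_s$; the integral in the lemma is $I_u$. With $k_s=(e^{\beta f_s}-1)p_s$ we have
\[I_{s+1}=I_s+\textstyle\int k_s,\qquad\tilde p_{s+1}=\mathcal L_s(\tilde p_s+k_s-\int k_s).\]
By \eqref{eMIX}, $\norm{\tilde p_s}_{1,1}\ll|\beta|\max_{j<s}(I_j+\norm{\tilde p_j}_{1,1})$. For small $\beta$ this implies $\norm{\tilde p_s}_{1,1}\ll|\beta|\max_{j<s}I_j$. Since $\int f_s=0$, we get $|\int k_s|\ll\beta^2\max_{j\le s}I_j$, and hence $I_u\le(1+C_f\beta^2)^u$.
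\end{proof}

\subsection{Chains and words}\label{sWORD}
Fix $f$ as in Lemma \ref{lEXP} and an integer $K\ge1$, and let $H$ range over a bounded subset of $C^\infty$. Put
\[L=\lceil K\log\log N\rceil,\qquad r=\Big\lceil\frac{\log N}{\log\log N}\Big\rceil,\qquad t=rL\geq K\log N.\]
We always take $N$ large. The threshold and the $o(1)$ terms may depend on $f$, $K$ and the bounded set. For fixed $C$ we have
\[e^{CL}=(\log N)^{O(1)},\qquad L^{Cr}=N^{o(1)},\qquad t^r=N^{1+o(1)}.\]
It is essential that the last exponent does not depend on $K$.

For $0\le i<r$, the $i$-th \emph{block} consists of the times $iL\le s<(i+1)L$. Let $F^{(i)}$ be the composition of the corresponding maps $F_s$. By Lemma \ref{lHYP} the map $x\mapsto(x^-,(F^{(i)}x)^+)$ does not decrease distances, so it is a diffeomorphism of $\bbR^{2g}$. We call it the \emph{cross coordinates}. By the same lemma, the graph of $F^{(i)}$ has the form
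\begin{equation}\label{eGRAPH}
\{(x,y)\mid(x^+,y^-)=\Psi_i(x^-,y^+)\},\qquad\mathrm{Lip}(\Psi_i)\le\vartheta.
\end{equation}
The Jacobian of the cross coordinates is
\[J_i(x)=|\det\partial(F^{(i)}x)^+/\partial x^+|\ge\vartheta^{-L}.\]
For $z\in\bbC$, small in terms of $f$, set
\[a_i(x)=J_i(x)^{-1/2}\,\big|e^{zS_Lf(b_{iL},x)}\big|.\]

For $x,x'\in\bbT^{2g}$, let $d_i(x,x')$ be the largest distance between the orbits that start from these points at time $iL$, up to time $(i+1)L$ inclusive. At scale $O(1/L)$ this is exactly the distance in cross coordinates. Choose a maximal $1/L$-separated set $E_i$ for $d_i$. Partition $\bbT^{2g}$ into measurable cells indexed by $E_i$, each within $d_i$-distance $1/L$ of its index. We call the elements $w_i\in E_i$ \emph{letters}, and denote by $a_i(w_i)$ the supremum of $a_i$ on the cell.

\begin{lem}\label{lLET}
We have $a_i(w_i)^2\le\vartheta^{L/2}$ and
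\[\sum_{w_i\in E_i}a_i(w_i)^2\ll_fL^{2g}e^{C_f|z|^2L}.\]
\end{lem}
\begin{proof}
The first bound is clear for small $z$. Along an orbit, the images of $E^+$ are graphs over $E^+$ of slope at most one. The slope evolves by a uniform contraction, which is Lipschitz in the position. So along two orbits that stay $O(1/L)$ apart, the slopes stay $O(1/L)$ apart. Now $\log J_i$ is a sum of $L$ Lipschitz functions of position and slope. Hence $J_i$ and $a_i$ vary by bounded factors on a $d_i$-ball of radius $1/L$. The open $d_i$-balls of radius $1/(2L)$ around the letters are disjoint, and have volume $\gg L^{-2g}/J_i$. The sum is therefore $\ll L^{2g}\int e^{2\,\mathrm{Re}(z)S_Lf}dx$, and Lemma \ref{lEXP} applies.
\end{proof}

A \emph{chain} is a sequence $\bx=(x_0,\dots,x_r)$ in $\bbT^{2g}$ with
\[\dist(x_{i+1},F^{(i)}x_i)\le N^{-1/3}\qquad(0\le i<r).\]
We lift chains to $\bbR^{2g}$ so that these inequalities persist. The \emph{points} of $\bx$ are $y_{iL+s}=\Phi^s(b_{iL},x_i)\in Y$, for $0\le i<r$ and $0\le s<L$. Its \emph{word} $w=(w_0,\dots,w_{r-1})$ lists the cells of the $x_i$. We put $a(w)=\prod_ia_i(w_i)$.

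There are constants $C_1$ and $\kappa\in\mathbb N$, depending only on $A$ and $V$, such that the following hold with $\rho=e^{-C_1L}$.
\begin{enumerate}
\item[(W1)] $|E_i|\le e^{2gC_1L}$. If one point of the $i$-th block is known up to $O(\rho)$, then there are at most $5^{2g}$ possibilities for $w_i$.
\item[(W2)] Let $\kappa\le i<r-\kappa$. If two chains have the same letters $w_{i-\kappa},\dots,w_{i+\kappa}$, then their points in the $i$-th block are within $\rho$ of each other.
\item[(W3)] Two chains with the same word have lifts that stay within $3/L$ of each other. If in addition their initial points $x_0$, and their final points $x_r$, are within $\rho$, then all their points are within $2\rho$.
\end{enumerate}
For (W1), choose $e^{C_1-1}$ larger than the Lipschitz constants of $F_s^{\pm1}$, and use a packing argument in cross coordinates. The other two properties follow from \eqref{eH1}, if $\vartheta^\kappa<e^{-C_1}$.

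Let $\Delta_i(x,y)$ be the distance from $(x,y)\in\bbR^{4g}$ to the graph of $F^{(i)}$, and write $\langle s\rangle=1+|s|$. For a lifted chain define
\[\calE(\bx)=N^{g(r+1)}\prod_{i<r}a_i(x_i)\,\big\langle\sqrt N\Delta_i(x_i,x_{i+1})\big\rangle^{-2g-1}.\]

\begin{lem}\label{lDISP}
The integral of $\calE$ over the chains with word $w$ is at most $N^{g+o(1)}a(w)$.
\end{lem}
\begin{proof}
By (W3) we may lift these chains so that $(x_0^-,x_r^+)$ lies in a set of bounded diameter. Fix this pair, and replace the remaining variables $(x_i^+,x_{i+1}^-)$, $0\le i<r$, by
\[\delta_i=(x_i^+,x_{i+1}^-)-\Psi_i(x_i^-,x_{i+1}^+).\]
This substitution is the identity minus a $\vartheta$-contraction. So it is injective, with Jacobian at least $(1-\vartheta)^{2gr}$. By \eqref{eGRAPH}, $|\delta_i|\ll\Delta_i(x_i,x_{i+1})$. Since $N^g\int\langle\sqrt N\delta\rangle^{-2g-1}d\delta\ll1$, the integral is at most $N^gC^ra(w)$.
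\end{proof}

\subsection{Chains with the same occupation measure}\label{sMATCH}
The \emph{occupation measure} of a chain is the measure on $Y$ given by
\[\gamma_\bx(\chi)=\sum_{s<t}\int_0^1\chi(\phi^\tau y_s)\,d\tau.\]
It will appear as the derivative in $H$ of the phase of the chain. Fix $M=M(N)$ with $M=N^{o(1)}$ and $\log M/\log\log N\to\infty$. We say that two chains are \emph{matched} if
\[|\gamma_\bx(v_n)-\gamma_{\bx'}(v_n)|\le N^{-1/6}\qquad\text{for all }n\in\Lambda^\bot,\ |n|\le M.\]
For matched chains, Fourier expansion gives
\begin{equation}\label{eMATCH}
|\gamma_\bx(\chi)-\gamma_{\bx'}(\chi)|\ll(N^{-1/6}+t/M)\norm\chi_{C^{2d+2}},
\end{equation}
which is $o(1)$ when $\norm\chi_{C^{2d+2}}\le\rho^{-O(1)}$.

Matched chains need not have nearly the same points, since arcs of the flow can join end to end. To control this, let $q$ be a large integer, to be chosen in terms of $A$ and $V$. We then take $\epsilon_0q^2$ small. In particular, for $|\tau|\le q^2$ the map $\phi^\tau-\mathrm{id}$ is uniformly small, and both it and $\mathsf X$ have Lipschitz constant at most $(1-\vartheta)/100$. Call the $i$-th block of a chain \emph{resonant} if there are distinct times $s_1,\dots,s_{q^2}<t$ with
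\begin{equation}\label{eRES}
\dist(\phi^{-j}y_{s_j},y_{iL})\le\rho,\qquad1\le j\le q^2.
\end{equation}

\begin{lem}\label{lDICH}
Let $\bx,\bx'$ be matched. If the $i$-th block of $\bx'$ is not resonant, then $y'_{iL}$ is within $40\rho$ of a point of $\bx$.
\end{lem}
\begin{proof}
Put $y=y'_{iL}$. Suppose first that $|\mathsf X(y)|\le10\rho$. Then $|\mathsf X|\le11\rho$ within distance $100\rho$ of $y$. Take a bump function $\chi\geq0$ equal to one within $11\rho$ of $y$, and supported within $20\rho$. Then $\gamma_{\bx'}(\chi)\ge1$, so $\gamma_\bx(\chi)>0$ by \eqref{eMATCH}. Thus an arc of $\bx$ passes within $20\rho$ of $y$, and it starts within $40\rho$.

Now suppose that $|\mathsf X(y)|>10\rho$, and that no point of $\bx$ is within $\rho$ of $y$. Take a bump function $\chi\ge0$ supported within $\rho$ of $y$, with $\chi(y)=1$. For $1\le j\le q^2$, apply \eqref{eMATCH} to the function $\mathsf X\sum_{l=1}^j\chi\circ\phi^{-l}$. The result is
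\[\sum_s(\chi-\chi\circ\phi^{-j})(y_s')=\sum_s(\chi-\chi\circ\phi^{-j})(y_s)+o(1)\le o(1).\]
Hence there is a time $s_j$ with $\dist(\phi^{-j}y'_{s_j},y)\le\rho$. If $s_j=s_{j'}$ with $j\ne j'$, then $\dist(\phi^jy,\phi^{j'}y)\le4\rho$. But $|\mathsf X(\phi^\tau y)-\mathsf X(y)|\le\frac12|\mathsf X(y)|$ for $0\le\tau\le q^2$, and the total displacement is small, so this distance exceeds $5\rho$. The times are therefore distinct, and the block is resonant.
\end{proof}

For $R\subset\{0,\dots,r-1\}$, let $W_R$ be the set of words of chains whose set of resonant blocks is $R$. Put $\eta=\frac14\log(1/\vartheta)$. The next lemma says that resonant blocks carry little entropy.

\begin{lem}\label{lCODE}
If $q$ is large enough, then at most $N^{1+o(1)}e^{\eta L|R|}$ words in $W_R$ have given letters $(w_i)_{i\notin R}$.
\end{lem}
\begin{proof}
For each word choose a chain with resonant set $R$, and for each $i\in R$ choose times as in \eqref{eRES}. We attach to the chain a record which determines a point of each resonant block up to $O(\rho)$. By (W1), each record accounts for at most $5^{2gr}=N^{o(1)}$ words, so it suffices to count records. Call $i\in R$ \emph{spread} if its times $s_j$ meet at least $q$ different blocks.

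If $i$ is not spread, then two of its times, $s_j=s$ and $s_{j'}=s+u$, lie in the same block, with $1\le u\le L/q$. Let $x\in[0,1)^{2g}$ be the fiber coordinate of $y_s$. By \eqref{eRES},
\[|F_{s+u-1}\circ\cdots\circ F_s(x)-\phi_s^{j'-j}(x)-k|\le4\rho\]
for some $k\in\bbZ^{2g}$. Given $s,u,j,j'$, there are at most $e^{CL/q}$ possible vectors $k$, where $C$ depends only on $A$ and $V$. By \eqref{eH2} and the Lipschitz bound on $\phi^\tau-\mathrm{id}$, the inequality determines $x$ up to $O(\rho)$. It thus determines $y_{iL}$ up to $O(\rho)$. We record $(s,u,j,j',k)$.

If $i$ is spread, let $P_i$ be the set of blocks met by its times, omitting the first and last $\kappa$ blocks. Then $|P_i|\ge q/2$. Let $R^+$ be the $\kappa$-neighborhood of $R$. We form a set $D$ of blocks that meets every $P_i$. Take all blocks outside $R^+$, take each block of $R^+$ independently with probability $q^{-1/2}$, and add one element of each $P_i$ that was missed. Computing the expectation, we find such a set with
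\[|D\cap R^+|\le\delta_q|R|,\qquad\delta_q=(2\kappa+1)q^{-1/2}+e^{-\sqrt q/2}.\]
We record $D$, and the letters of those blocks of $R$ that are within $\kappa$ of $D$. There are at most $(2\kappa+1)\delta_q|R|$ such blocks, and all letters within $\kappa$ of $D$ are now known. For each spread $i$ we also record a pair $(j,s_j)$ with $s_j$ in a block of $D\cap P_i$. By (W2) the record determines $y_{s_j}$ up to $\rho$, and hence $y_{iL}$ up to $O(\rho)$.

The number of records is at most
\[2^r\,(2tLq^4)^r\exp\Big(\big(C/q+2gC_1(2\kappa+1)\delta_q\big)L|R|\Big).\]
This is at most $N^{1+o(1)}e^{\eta L|R|}$ if $q$ is large in terms of $A$ and $V$.
\end{proof}

We now fix $q$, and then $\epsilon_0$.

\begin{prop}\label{pCOUNT}
The integral of $\calE(\bx)\calE(\bx')$ over all matched pairs of chains is at most $N^{2g+3+o(1)}e^{C_f|z|^2t}$.
\end{prop}
\begin{proof}
There are $4^r=N^{o(1)}$ choices for the resonant sets $R,R'$, so we may fix them. Write $w\sim w'$ if $w$ and $w'$ are the words of a matched pair with these resonant sets. By Lemma \ref{lDISP}, it suffices to show that
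\begin{equation}\label{eSUM}
\sum_{w\sim w'}a(w)a(w')\le N^{3+o(1)}e^{C_f|z|^2t}.
\end{equation}

Fix $w$. There are $N^{o(1)}$ ways to specify $x_0$ and $x_r$ up to $\rho$, and by (W3) all points of $\bx$ are then known up to $2\rho$. By Lemma \ref{lDICH} and (W1), this leaves at most $(5^{2g}t)^r=N^{1+o(1)}$ choices for $(w_i')_{i\notin R'}$. By Lemma \ref{lCODE}, $w$ is related to at most $N^{2+o(1)}e^{\eta L|R'|}$ words $w'$. In the same way, each $w'$ is related to at most $N^{2+o(1)}e^{\eta L|R|}$ words $w$.

On the other hand, $\vartheta^{L/2}=e^{-2\eta L}$, so Lemmas \ref{lLET} and \ref{lCODE} give
\[\sum_{w\in W_R}a(w)^2\le N^{1+o(1)}e^{-\eta L|R|}e^{C_f|z|^2t},\]
and likewise for $R'$. Apply the Cauchy--Schwarz inequality to the sum over related pairs. The factors involving $|R|$ and $|R'|$ cancel, and we obtain \eqref{eSUM}.
\end{proof}

\section{The limiting measures}
Write $U=\calU_N(\Phi)$. Note that $\mu_\nu(e_m)=0$ for $m\notin\Lambda$. We begin by reducing all three theorems to the frequencies in $\Lambda^\bot\setminus\Lambda$.

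\begin{prop}\label{pRED}
Let $O\subset\Sigma_N$ be an orbit, and let $\psi\in\calH_{N,O}$ be an eigenstate. Then $\calW_N(\psi)(e_n)=\mu_O(e_n)$ for $n\in\Lambda$. For fixed $m\notin\Lambda^\bot$ we have $\calW_N(\psi)(e_m)\to0$ as $N\to\infty$, uniformly in $O$ and $\psi$.
\end{prop}
\begin{proof}
By \eqref{eSHIFT}, the components of $\psi$ in the spaces $\calH_{N,b}$, $b\in O$, all have norm $|O|^{-1/2}$. This gives the first claim. It also gives
\[|\calW_N(\psi)(e_m)|\le|O\cap(O-\bar m/N)|/|O|.\]
Now apply Lemma \ref{lORB} to the modulus $2N$ and the vector $2\bar m\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{tEX}}
Uniform measures on periodic orbits are dense among the invariant probability measures of a hyperbolic toral automorphism \cite{Sig}. The set of limiting quantum measures is closed, by a diagonal argument. As in \cite{FND}, it is thus enough to treat a single periodic orbit $O$. Let $N\to\infty$ through even integers annihilating $O$, so that $O\subset\Sigma_N$. If $g=0$ then $\Lambda^\bot=\Lambda$, and Proposition \ref{pRED} finishes the proof.

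For $g\geq1$ we follow \cite{K2}. Given $m\in\Lambda^\bot\setminus\Lambda$, choose $k\in\Gamma$ with $\omega(m,k)\ne0$. Conjugation by $T_k$ shows that $T_m$ has trace zero on $\calH_{N,O}$ for large $N$. Hence, for any $\chi\in\calC$, the normalized trace of $\Op_N(\chi)$ on $\calH_{N,O}$ tends to $\mu_O(\chi)$. Let $f=v_m$, and let $\psi_j$ be an orthonormal basis of $\calH_{N,O}$ consisting of eigenstates. Egorov's theorem and the Cauchy--Schwarz inequality give, for each fixed $u$,
\[\limsup_{N\to\infty}\frac1{\dim\calH_{N,O}}\sum_j|\calW_N(\psi_j)(f)|^2\le\frac1{u^2}\int|S_uf|^2d\mu_O.\]
By Lemma \ref{lEXP} with $\beta=\pm u^{-1/2}$, the right side is $O(1/u)$. So the left side vanishes. A diagonal argument now gives eigenstates in $\calH_{N,O}$ with $\calW_N(\psi)(v_m)\to0$ for all $m\in\Lambda^\bot\setminus\Lambda$. By Proposition \ref{pRED} they converge to $\mu_O$.\qed

\subsection{Proof of Theorem \ref{tMAIN}}
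We start with (1). Fix $N$ and distinct orbits $O,O'\subset\Sigma_N$, and put $k=|O||O'|$. Choose $n\in\Lambda$ with $\mu_O(v_n)\ne\mu_{O'}(v_n)$. The operator $\Op_N(v_n)$ is a scalar on each $\calH_{N,b}$. Hence adding $cv_n$ to $H$ multiplies the restriction of $U^k$ to $\calH_{N,O}$ by $e(Nkc\,\mu_O(v_n))$, and similarly for $O'$. The two restrictions have a common eigenvalue for only countably many $c$. By Fubini's theorem their spectra are almost surely disjoint, which proves (1). (Compare the generic simplicity result of \cite{K3}.)

Since $\calQ$ is closed, (3) follows from (2) and Theorem \ref{tEX}. It is enough to prove (2) for Fourier modes. By Proposition \ref{pRED}, it remains to show that for $g\geq1$ and $f=v_m$, $m\in\Lambda^\bot\setminus\Lambda$, we have
\begin{equation}\label{eGOAL}
\max_\psi|\calW_N(\psi)(f)|\to0
\end{equation}
for almost every $H$ with $\norm H_{C^5}<\epsilon_0$. Such an $f$ has mean zero on every fiber.

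We keep the notation of Sections \ref{sWORD} and \ref{sMATCH}. By the lower bound on the weights, we may take $M=(\log N)^{p(N)}$, with $p(N)\to\infty$ so slowly that $M=N^{o(1)}$ and $\alpha_n\ge N^{-1/2}$ for $|n|\le M$. Put
\[P_H(z)=\big(Ue^{z\Op_N(f)}\big)^t,\qquad\sigma=N^{-2/3},\qquad h_\theta=\sum_{n\in\Lambda^\bot,\ |n|\le M}\theta_nv_n,\]
where the $\theta_n$ are independent, with a fixed smooth density supported in $[-1,1]$.

\begin{prop}\label{pMOM}
Let $H$ range over a bounded subset of $\calC$, with $\norm H_{C^5}\le2\epsilon_0$. For $|z|\le\beta_f$, any fixed $K$, and all large $N$, uniformly in $H$ and $z$,
\[\bbE_\theta\norm{P_{H+\sigma h_\theta}(z)}_\HS^2\le N^{2d+4}e^{C_f|z|^2t}.\]
The constants $\beta_f>0$ and $C_f$ do not depend on $K$.
\end{prop}
\begin{proof}
Fix $b_0\in\Sigma_N$, and let $P$ be the restriction of the operator to $\calH_{N,b_0}$. All classical objects below refer to $H$, and so do not depend on $\theta$. The maps $\Pi_s$ intertwine the $i$-th block of $P$ with the time ordered product
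\[\mathsf G_i=\prod_{iL\le s<(i+1)L}\mathsf M_s\,e^{\frac i\hbar\Op^w((H+\sigma h_\theta)(b_s,\cdot))}\,e^{z\Op^w(f(b_s,\cdot))}.\]
Let $\gamma_{i,x}$ be the contribution of the $i$-th block to the occupation measure when $x_i=x$. In the appendix we show that
\begin{equation}\label{eKER}
\begin{gathered}
\langle\mathsf G_i\varphi_x,\varphi_y\rangle=e\big(N\sigma\gamma_{i,x}(h_\theta)\big)\,\mathsf k_{i,\theta}(x,y),\\
|\partial_{\theta_n}^p\mathsf k_{i,\theta}(x,y)|\le C_l\,a_i(x)\big\langle\sqrt N\Delta_i(x,y)\big\rangle^{-l},
\end{gathered}
\end{equation}
for any fixed $p,l\ge0$ and large $N$.

Insert \eqref{eP3}, with $u=\varphi_0$, at the times $0,L,\dots,rL$. By \eqref{eP2},
\[P=N^{g(r+1)}\int\prod_{i<r}\Big(\sum_{k\in\bbZ^{2g}}\varepsilon_{i,k}\langle\mathsf G_i\varphi_{x_i},\tau_k\varphi_{x_{i+1}}\rangle\Big)\langle\,\cdot\,,\Pi_0\varphi_{x_0}\rangle\,\Pi_t\varphi_{x_r}\,d\bx,\]
where each $x_i$ runs over $[0,1)^{2g}$. Here $\norm{\Pi_s\varphi_x}\ll1$, and $\tau_k\varphi_y$ is a unimodular multiple of $\varphi_{y+k}$.

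We have $|y-F^{(i)}x|\le e^{CL}\Delta_i(x,y)$. Hence, if every kernel is replaced by the bound \eqref{eKER} with $l=2g+1$, the whole expression is at most $N^ge^{Ct}$. This is a power of $N$ depending on $K$. A term in which $|x_{i+1}+k-F^{(i)}x_i|>N^{-1/3}$ for some $i$ has $\sqrt N\Delta_i\ge N^{1/7}$. Taking $l$ large, we see that these terms contribute $O(N^{-\infty})$. Therefore
\[P=\int_{\text{chains}}e\big(N\sigma\gamma_\bx(h_\theta)\big)\,\mathcal K_\theta(\bx)\,d\bx+O(N^{-\infty}),\]
with rank one operators satisfying $\|\partial^p_{\theta_n}\mathcal K_\theta(\bx)\|_\HS\le N^{o(1)}\calE(\bx)$ for each fixed $p$.

Expand the squared norm as an integral over pairs of chains, and take the expectation. If $\bx,\bx'$ are not matched, then for some $n$ the phase is linear in $\theta_n$ with frequency at least $N\sigma N^{-1/6}=N^{1/6}$. Integrating by parts $p$ times in $\theta_n$ gains a factor $N^{-p/6}$. Since $\int\calE$ is bounded by a power of $N$, these pairs contribute $O(N^{-\infty})$. By Proposition \ref{pCOUNT}, the matched pairs contribute at most $N^{2g+3+o(1)}e^{C_f|z|^2t}$. Summing over the $N^{d_0}$ choices of $b_0$ completes the proof.
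\end{proof}

Next we transfer this bound to the random function \eqref{eRAND}. Define $H'$ as in \eqref{eRAND}, but with $\alpha_n+\sigma$ in place of $\alpha_n$ for $|n|\le M$. On $[-\alpha_n,\alpha_n]$ the density of $(\alpha_n+\sigma)\xi_n+\sigma\theta_n$ equals $1/(2\alpha_n+2\sigma)$. So the law of $H$ is bounded by the law of $H'+\sigma h_\theta$ times
\[\prod_{|n|\le M}(1+\sigma/\alpha_n)\le(1+N^{-1/6})^{N^{o(1)}}\le2.\]
As $N\to\infty$ we have $\sigma h_\theta\to0$ in $C^\infty$, uniformly in $\theta$, and the functions $H'$ stay in a bounded set. In particular $\norm{H'+\sigma h_\theta}_{C^5}<\epsilon_0$ implies $\norm{H'}_{C^5}\le2\epsilon_0$. Hence
\[\bbE\Big[1_{\norm H_{C^5}<\epsilon_0}\norm{P_H(z)}_\HS^2\Big]\le2N^{2d+4}e^{C_f|z|^2t}.\]

Take $K$ large and $\beta=K^{-1/2}$. The function $\norm{P_H(z)}_\HS^2$ is subharmonic, so its maximum on $|z|\le\beta$ is at most three times its mean on $|z|=2\beta$. By Markov's inequality and the Borel--Cantelli lemma, almost every $H$ with $\norm H_{C^5}<\epsilon_0$ satisfies, for all large $N$,
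\begin{equation}\label{eSUP}
\max_{|z|\le\beta}\log\norm{P_H(z)}\le E:=(d+3)\log N+2C_f\beta^2t.
\end{equation}

Now let $\psi$ be any eigenstate, with $U\psi=\lambda\psi$. The entire function $G(z)=\lambda^{-t}\langle P_H(z)\psi,\psi\rangle$ satisfies
\[G(0)=1,\qquad G'(0)=t\,\calW_N(\psi)(f)\in\bbR.\]
For imaginary $z$ the operator $P_H(z)$ is unitary, so $\log|G(z)|\le0$. On the right half of the disc $|z|<\beta$, the function $\frac4\pi\mathrm{Re}\arctan(z/\beta)$ is bounded and harmonic, with boundary values $0$ on the diameter and $1$ on the arc. By \eqref{eSUP} and the maximum principle,
\[\log|G(x)|\le\frac{4E}\pi\arctan(x/\beta),\qquad0<x<\beta.\]
Letting $x\to0$ gives $G'(0)\le4E/(\pi\beta)$. The left half of the disc gives the same bound for $-G'(0)$. Since $t\ge K\log N$, we conclude that almost surely
\[\limsup_{N\to\infty}\ \max_\psi|\calW_N(\psi)(f)|\le\frac4\pi\cdot\frac{d+3+2C_f}{\sqrt K}.\]
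Letting $K\to\infty$ through the integers proves \eqref{eGOAL}.\qed

\subsection{Proof of Theorem \ref{tLAG}}
Here $\Lambda^\bot=\Lambda$, and $\Op_N(H)$ acts on $\calH_{N,b}$ as the scalar $H(b)$. Choose $k\geq1$ with $A^k\equiv I\pmod{2N}$. Then $B^k$ fixes every point of $\Sigma_N$, and $\calU_N(A)^k$ commutes with all the $T_n$, so it is a scalar $c$. Thus $U^k$ acts on $\calH_{N,O}$ as $c\,e(Nk\,\mu_O(H))$. By hypothesis these scalars are distinct for distinct orbits, which gives (1). Proposition \ref{pRED} gives (2), and together with Theorem \ref{tEX} this gives (3).\qed

\appendix
\section{Propagation of coherent states}
We prove \eqref{eKER} by the usual method of following the classical orbit, as in \cite{CR}. Let $\Op_1$ be the Weyl quantization with Planck constant one, let $u_0$ be the standard Gaussian, and put $\norm u_l=\sum_{|\alpha|\le l}\norm{\Op_1(\zeta^\alpha)u}$. Let $\mathsf R_x$ be the unitary dilation by $\sqrt\hbar$ followed by $\tau_x$. Then
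\[\varphi_x=\mathsf R_xu_0,\qquad\mathsf R_x^*\Op^w(a)\mathsf R_x=\Op_1\big(a(x+\sqrt\hbar\,\cdot)\big).\]
We move $\mathsf R_x$ through the three kinds of factors of $\mathsf G_i$, omitting $b_s$ from the notation.

First, $\mathsf M_s\mathsf R_x$ equals $\mathsf R_{A_0x+c_s}$ times a metaplectic operator for $A_0$. Second,
\[e^{z\Op^w(f)}\mathsf R_x=e^{zf(x)}\mathsf R_xe^{z\Op_1(\tilde f)},\qquad \tilde f(\zeta)=f(x+\sqrt\hbar\zeta)-f(x).\]
Third, let $x(\tau)=\phi_s^\tau(x)$. Differentiation in $\tau$ shows that
\[e^{\frac{i\tau}\hbar\Op^w(H+\sigma h_\theta)}\mathsf R_x=e^{ic(\tau)}\,e\Big(N\sigma\int_0^\tau h_\theta(x(\tau'))d\tau'\Big)\,\mathsf R_{x(\tau)}\mathsf E(\tau),\]
where $c(\tau)$ is real and independent of $\theta$, $\mathsf E(0)=I$, and
\[\partial_\tau\mathsf E=i\Op_1(Q_\tau+\tilde H_\tau+\tilde h_\tau)\mathsf E.\]
Here $Q_\tau$ is the quadratic term in the Taylor expansion of $\hbar^{-1}H(x(\tau)+\sqrt\hbar\zeta)$, the symbol $\tilde H_\tau$ is the remainder after that term, and
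\[\tilde h_\tau(\zeta)=\sigma\hbar^{-1}\big(h_\theta(x(\tau)+\sqrt\hbar\zeta)-h_\theta(x(\tau))\big).\]
The linear Taylor term cancels against the derivative of $\mathsf R_{x(\tau)}$, by Hamilton's equations.

Each $C^k$ norm of $h_\theta$ is at most $N^{o(1)}$, and $\sigma\hbar^{-1/2}\ll N^{-1/6}$. So the symbols $\tilde f$, $\tilde H_\tau$, $\tilde h_\tau$, $\partial_{\theta_n}\tilde h_\tau$, and each of their derivatives in $\zeta$, are bounded by $N^{-1/6+o(1)}\langle\zeta\rangle^3$. By the Calder\'on--Vaillancourt theorem, their quantizations have norm at most $N^{-1/6+o(1)}$ from $\norm\cdot_{l+3}$ to $\norm\cdot_l$.

The symbol $Q_\tau+\tilde H_\tau+\tilde h_\tau$ is real, its gradient is $O(\langle\zeta\rangle)$, and its higher derivatives are uniformly bounded. The commutator of its quantization with $\Op_1(\zeta^\alpha)$ is therefore uniformly bounded from $\norm\cdot_{|\alpha|}$ to $L^2$. By Gronwall's inequality, its propagators over times at most one are uniformly bounded for each norm $\norm\cdot_l$. The same holds for the propagators of $Q_\tau$, for the metaplectic operator of $A_0$, and for $e^{z\Op_1(\tilde f)}$, since $\tilde f$ is bounded with all its derivatives.

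Write $F=F^{(i)}$ and $S=DF(x)$. Composing the $3L$ factors, we get
\[\mathsf G_i\varphi_x=e^{ic}\,e\big(N\sigma\gamma_{i,x}(h_\theta)\big)\,e^{zS_Lf(b_{iL},x)}\,\mathsf R_{Fx}u_\theta,\]
with $c$ real and independent of $\theta$. If the symbols $\tilde f,\tilde H_\tau,\tilde h_\tau$ are dropped, then $u_\theta$ becomes the image $u_S$ of $u_0$ under a metaplectic operator for $S$. As $\tilde h_\tau$ is linear in $\theta$, Duhamel's formula gives, for fixed $l$ and $p\ge1$,
\[\norm{u_\theta-u_S}_l+\|\partial_{\theta_n}^pu_\theta\|_l\le C_{l,p}^L\,N^{-1/6+o(1)}\le N^{-1/7}\le J_i(x)^{-1/2}.\]

Put $\zeta=(y-Fx)/\sqrt\hbar$. For any $u$ we have $|\langle\mathsf R_{Fx}u,\varphi_y\rangle|\le C_l\norm u_l\langle\zeta\rangle^{-l}$, and $\sqrt N\Delta_i(x,y)\ll|\zeta|$. This proves \eqref{eKER} for $p\ge1$. For $p=0$ it leaves only the term $u_S$.

The Wigner functions of $u_S$ and $u_0$ are Gaussians with covariances $SS^T/2$ and $I/2$. Their convolution gives, with Euclidean norms,
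\begin{gather*}
|\langle\mathsf R_{Fx}u_S,\varphi_y\rangle|^2=\det\Big(\frac{I+SS^T}2\Big)^{-1/2}e^{-\delta^2},\\
\delta^2=\zeta^T(I+SS^T)^{-1}\zeta=\min_v\big(|v|^2+|\zeta-Sv|^2\big).
\end{gather*}
We have $\det(I+SS^T)\ge\norm{\wedge^gS}^2\gg J_i(x)^2$. Finally, take the minimizing $v$, and compare $(x,y)$ with the point of the graph of $F$ over $x+\sqrt\hbar v$. The second derivatives of $F$ are at most $e^{CL}$, so
\[\sqrt N\Delta_i(x,y)\ll\delta+e^{CL}\sqrt\hbar\,\delta^2\ll\delta+\delta^2.\]
Hence $e^{-\delta^2/2}\le C_l\langle\sqrt N\Delta_i(x,y)\rangle^{-l}$, which completes the proof of \eqref{eKER}.\qed

\begin{thebibliography}{DFGV}
\bibitem[A]{A} N. Anantharaman, \emph{Entropy and the localization of eigenfunctions}, Ann. of Math. \textbf{168} (2008), 435--475.
\bibitem[AN]{AN} N. Anantharaman and S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier \textbf{57} (2007), 2465--2523.
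\bibitem[BDB]{BDB} J.-M. Bouclet and S. De Bi\`evre, \emph{Long time propagation and control on scarring for perturbed quantized hyperbolic toral automorphisms}, Ann. Henri Poincar\'e \textbf{6} (2005), 885--913.
\bibitem[BD]{BD} A. Bouzouina and S. De Bi\`evre, \emph{Equipartition of the eigenfunctions of quantized ergodic maps on the torus}, Comm. Math. Phys. \textbf{178} (1996), 83--105.
\bibitem[CR]{CR} M. Combescure and D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. \textbf{14} (1997), 377--404.
\bibitem[DFGV]{DFGV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{A spectral approach for quenched limit theorems for random hyperbolic dynamical systems}, Trans. Amer. Math. Soc. \textbf{373} (2020), 629--664; arXiv:1812.07340.
\bibitem[DJ]{DJ} S. Dyatlov and M. J\'ez\'equel, \emph{Semiclassical measures for higher dimensional quantum cat maps}, arXiv:2108.10463.
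\bibitem[FND]{FND} F. Faure, S. Nonnenmacher and S. De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. \textbf{239} (2003), 449--492.
\bibitem[GL]{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 189--217.
\bibitem[IV]{IV} M. Ingremeau and M. Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, arXiv:2306.11617.
\bibitem[K1]{K1} D. Kelmer, \emph{Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus}, Ann. of Math. \textbf{171} (2010), 815--879.
\bibitem[K2]{K2} D. Kelmer, \emph{Scarring on invariant manifolds for perturbed quantized hyperbolic toral automorphisms}, Comm. Math. Phys. \textbf{276} (2007), 381--395; arXiv:math-ph/0607033.
\bibitem[K3]{K3} D. Kelmer, \emph{Scarring for quantum maps with simple spectrum}, Compos. Math. \textbf{147} (2011), 1608--1612.
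\bibitem[Kim]{Kim} E. Kim, \emph{Characterizing the support of semiclassical measures for higher-dimensional cat maps}, with an appendix by T. C. Anderson and R. J. Lemke Oliver, arXiv:2410.13449.
\bibitem[L]{L} C. Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.
\bibitem[N]{N} S. Nonnenmacher, \emph{Quantum ergodicity and semiclassical measures: mathematical results}, arXiv:2606.12098.
\bibitem[R]{R} G. Rivi\`ere, \emph{Entropy of semiclassical measures for symplectic linear maps of the multidimensional torus}, Int. Math. Res. Not. (2011), 2396--2443.
\bibitem[RS]{RS} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.
\bibitem[S]{S} A. I. Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29} (1974), 181--182.
\bibitem[Sig]{Sig} K. Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. \textbf{11} (1970), 99--109.
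\bibitem[SBT]{SBT} D. Sutter, M. Berta and M. Tomamichel, \emph{Multivariate trace inequalities}, Comm. Math. Phys. \textbf{352} (2017), 37--58.
\bibitem[Z]{Z} S. Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.
\end{thebibliography}
\end{document}
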